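\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\imi}{\mathsf{i}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On quantum dilogarithms of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study unimodular solutions of Faddeev's operator pentagon relation in any number of real variables. The classical dilogarithm, evaluated in a local Frobenius algebra, is shown to give an exact solution of the quantum relation. Real algebras give indecomposable solutions in every dimension $n\ge2$. Complex algebras give indecomposable solutions in every odd dimension $n\ge3$, and these have the inversion and Fourier symmetries of Faddeev's function. Conversely, every solution with an exponential asymptotic expansion is a product of these functions, of explicit functions of one variable, and of a factor with trivial expansion.
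\end{abstract}
\maketitle

\section{Introduction}
The operator pentagon relation for Faddeev's quantum dilogarithm \cite{F} is the main analytic ingredient of quantum Teichm\"uller theory \cite{K1} and of the Teichm\"uller TQFT \cite{AK1}. Kashaev \cite{K2} showed that any pair of solutions of this relation gives a five-term integral identity of the kind used in \cite{KLV}, and that the Euler beta function satisfies an identity of the same form. Solutions have since been constructed over $\R\times\Z/N\Z$ \cite{AK2}, over groups attached to local fields \cite{GK}, and, with a defect term, over finite groups \cite{RW}. This raises the question of which solutions exist over a given group. We consider it for real vector spaces.

Let $V$ be a finite dimensional real vector space with a non-degenerate symmetric form $(x,y)$ of any signature, extended bilinearly to $V_\C$. We write $|x|$ for an auxiliary Euclidean norm. The $V$-valued operators $\p$ and $\q$ in $L^2(V)$ are defined by
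\[
(v,\p)\xi=\frac1{2\pi\imi}\partial_v\xi,\qquad ((v,\q)\xi)(x)=(v,x)\xi(x),\qquad v\in V.
\]
The components of each of $\p$, $\q$, $\p+\q$ commute among themselves. By a \emph{quantum dilogarithm} over $V$ we mean a measurable function $\phi\colon V\to\C$ with $|\phi|=1$ such that
\begin{equation}\label{pent}
\phi(\p)\phi(\q)=\phi(\q)\phi(\p+\q)\phi(\p).
\end{equation}
For $V=\R$ this is a unimodular function of the Faddeev type in the sense of \cite{K2}, with five equal components. The complex conjugate of a solution is a solution for the opposite form, and a product of solutions is a solution over the orthogonal sum of their spaces. Conjugation by Weyl operators turns \eqref{pent} into
\begin{equation}\label{shift}
\phi(\p+y)\phi(\q+z)=\phi(\q+z)\phi(\p+\q+y+z)\phi(\p+y),\quad\forall (y,z)\in V^2.
\end{equation}

The basic example over $\R$ is Faddeev's function
\[
\Phi_b(z)=\exp\int_{\R+\imi0}\frac{e^{-2\imi zu}}{4\sinh(bu)\sinh(u/b)}\frac{du}u,\qquad \Re b>0,
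\]
where $b$ is real or $|b|=1$. We use the following properties, see \cite{FKV,W} and \cite[Appendix A]{AK1}. It satisfies \eqref{pent}. It is meromorphic, with zeros at $-\imi(m+\frac12)b-\imi(n+\frac12)b^{-1}$, $m,n\in\Z_{\ge0}$, and poles at the opposite points. It tends to $1$ as $\Re z\to-\infty$ in horizontal strips, and
\begin{equation}\label{fad}
\Phi_b(z-\imi b^{\pm1}/2)=(1+e^{2\pi b^{\pm1}z})\Phi_b(z+\imi b^{\pm1}/2),\quad
\Phi_b(z)\Phi_b(-z)=\Phi_b(0)^2e^{\pi\imi z^2}.
\end{equation}

Moving the contour upwards expands $\Phi_b$ at $-\infty$ in exponentials. We take this property as a definition. For $\lambda\in V_\C$ put $e_\lambda(x)=e^{2\pi(\lambda,x)}$. An \emph{exponential polynomial} is a finite sum $\sum P_\lambda e_\lambda$ with polynomial coefficients. A bounded function $\phi$ is \emph{regular along} $a\in V$ if for each $K>0$ there are a constant $M$ and an exponential polynomial $E$, whose exponents satisfy $\Re(\lambda,a)<0$, such that
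\begin{equation}\label{reg}
|\phi(x+ta)-1-E(x+ta)|\le Me^{M|x|-Kt}
\end{equation}
for all $t\ge0$ and almost all $x$. As $\phi$ is bounded, it suffices to check \eqref{reg} in a cone $|x|\le\delta t$ for large $t$. We call $\phi$ \emph{regular} if it is regular along some $a$, and \emph{flat} if moreover one can take $E=0$ for all $K$.

Theorem~\ref{thm1} attaches a regular quantum dilogarithm to every local real Frobenius algebra of dimension at least two with residue field $\R$, and to every such complex algebra that satisfies a level condition. The two unitary regimes of $\Phi_b$ correspond to the one dimensional algebras $\R$ and $\C$, and the Euler beta function corresponds to $\R[t]/(t^2)$. Theorem~\ref{thm2} is the converse: apart from a flat factor, a regular quantum dilogarithm is a product of these functions and of functions of one variable. No continuity or inversion relation is assumed. Commutative Frobenius algebras are the same thing as two dimensional TQFTs \cite{Ab}, so in this class the three dimensional relation \eqref{pent} is governed by two dimensional theories.

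Some special cases of Theorem~\ref{thm1} are known. The solution for the dual numbers with $\ell(1)=0$ is used by Kim and Scarinci \cite{KS}. It belongs to the solutions that come from addition in a ring, as in \cite{KSe,GK}. Our proof of \eqref{pent} follows the usual plan of comparing the actions of both sides on a quantum torus, see \cite{G}. The closest earlier uniqueness result known to us is Woronowicz's \cite{W}, which concerns one variable and takes the deformation parameter and the addition law as given. Here both are derived from \eqref{pent}.

Three things are not done. Solutions that are not regular are not treated, flat solutions are not classified, and for one explicit function $\Theta$ of one variable we do not decide whether it satisfies \eqref{pent}.

\section{Functions of the Frobenius type}\label{sec2}
Let $\K$ be $\R$ or $\C$. A \emph{local Frobenius algebra} is a pair $(A,\ell)$, where $A$ is a commutative local $\K$-algebra of finite dimension $d\ge2$ with residue map $\varepsilon\colon A\to\K$, and $\ell\colon A\to\K$ is a linear form such that $\ell(xy)$ is non-degenerate. The ideal $\m=\ker\varepsilon$ is nilpotent, so an analytic function is evaluated at $x\in A$ by its Taylor expansion at $\varepsilon(x)$.

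For $\K=\R$ we put $k=0$ and
\begin{equation}\label{phiR}
V_A=A,\quad (x,y)=\ell(xy),\quad \phi_A(x)=\exp\frac{\ell(\Li(-e^{2\pi x}))}{2\pi\imi}.
\end{equation}
For $\K=\C$ we impose the \emph{level condition}
\begin{equation}\label{level}
k\equiv2\Re\ell(1)\in\{1,-1\}
\end{equation}
and put
\begin{equation}\label{phiC}
V_A=\ell^{-1}(\R),\quad (x,y)=2\Re\ell(xy),\quad \phi_A(x)=\exp\frac{\Re\ell(\Li(e^{2\pi x}))}{\pi\imi}.
\end{equation}
The space $V_A$ in \eqref{phiC} is the orthogonal complement of $\imi\in A$ for the real form $B(x,y)=2\Re\ell(xy)$ on $A$. It is non-degenerate since $B(\imi,\imi)=-k$. Two branches of $\Li(e^{2\pi x})$ differ by $4\pi^2(\imi mx+m')$ with $m,m'\in\Z$, and on $V_A$ this changes the exponent in \eqref{phiC} by $-2\pi\imi m'k$. Hence $\phi_A$ is well defined outside the set $\varepsilon(x)\in\imi\Z$, which has codimension two. We say that the functions \eqref{phiR} and \eqref{phiC} are of the \emph{Frobenius type}.

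\begin{theorem}\label{thm1}
Every function of the Frobenius type is a quantum dilogarithm over $V_A$. It is regular along each $a$ with $\Re\varepsilon(a)<0$, and it is not a product over any non-trivial orthogonal decomposition of $V_A$.
\end{theorem}

The proof rests on a difference equation, for which we need some notation. Let $u_j$ and $u^j$ be dual bases of $A$ for $\ell(xy)$. Define $s\in A$ by $\ell(sx)=\varepsilon(x)$, and put
\[
C=\sum_j u_j\otimes u^j,\qquad h=\sum_j u_ju^j.
\]
Then $s\m=0$, so $s\in\m$ and $s^2=0$. Since $\ell(hx)$ is the trace of multiplication by $x$, we have $h=d\,s$. Moreover
\[
(x\otimes1)C=(1\otimes x)C,\quad (\ell\otimes\mathrm{id})((x\otimes1)C)=x,\quad(\mathrm{id}\otimes\varepsilon)C=s,
\]
and therefore
\begin{equation}\label{C3}
C^2=(h\otimes1)C,\qquad C^3=0.
\end{equation}
The last equality is the reason why \eqref{phiR} and \eqref{phiC} need no quantum corrections.

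For later use, we now drop \eqref{level} and let $k$ be any integer, with $k=0$ if $\K=\R$. Let $\Omega\in V\otimes V$ be the inverse of the form of $V$. A real linear map $\rho\colon V\to A$ is \emph{of level} $k$ if
\begin{equation}\label{rho}
(\rho\otimes\rho)\Omega=C-k\ \text{ in }A\otimes_\K A,\qquad
(\bar\rho\otimes\rho)\Omega=k\ \text{ in }\bar A\otimes_\C A,
\end{equation}
the second condition being imposed only for $\K=\C$. Let $\rho^\dagger\colon A\to V$ be the adjoint of $\rho$ for the form $\ell(xy)$, respectively $B$. Then \eqref{rho} means
\begin{equation}\label{adj}
\rho\rho^\dagger(y)=y\quad(\K=\R),\qquad \rho\rho^\dagger(y)=y+kB(\imi,y)\,\imi\quad(\K=\C).
\end{equation}
In particular, the inclusion $V_A\to A$ of \eqref{phiR} or \eqref{phiC} is of level $k$.

Put $\A=A\otimes_\K\C$ and define $\Lambda\in V\otimes_\R\A$ by $(\Lambda,x)=\rho(x)$. Write
\[
\Lambda=\lambda+\nu,\qquad\lambda=\alpha+\imi\beta,\qquad \alpha,\beta\in V,
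\]
where $\nu$ has nilpotent coefficients. From \eqref{rho} we get
\begin{equation}\label{ab}
(\alpha,\alpha)=(\alpha,\beta)=0,\quad(\beta,\beta)=k,\quad(\Lambda,\Lambda)=h-k.
\end{equation}
If $\K=\R$, then $\beta=0$ and $\rho(\alpha)=s$. If $\K=\C$, then $\rho(\alpha)=s/2$ and $\rho(\beta)=\imi k-\imi s/2$. We also put
\[
X(x)=e^{2\pi\rho(x)},\quad W=(-1)^kX,\quad w=\varepsilon(W)=(-1)^ke_\lambda,\quad c=e^{-\pi\imi(\Lambda,\Lambda)}.
\]
Let $V_\rho\subset V$ be spanned by $\alpha$ and the real and imaginary parts of the components of $\nu$ in a basis of $\A$. Its orthogonal complement is $\ker\rho$ if $\K=\R$, and $\rho^{-1}(\imi\R)$ if $\K=\C$. So $V_\rho=V_A$ for the inclusion $V_A\to A$.

For a smooth function $F$ that is entire along the lines parallel to $\alpha$, we write
\[
F(x\mp\imi\Lambda)\equiv(e^{\mp\imi\partial_\nu}F)(x\pm\beta\mp\imi\alpha).
\]
The exponential series terminates, and the substitution respects products.

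If $\K=\C$ and $f$ is a branch of $\Li(-w)$ in a disc $\Delta\subset\C\setminus\{0,-1\}$, we define on $w^{-1}(\Delta)\subset V$ the function
\[
\phi_f=\exp\frac{\Re\ell(f(W))}{\pi\imi}.
\]
If $\K=\R$, then $f$ is the principal branch and $\phi_f=\phi_A\circ\rho$.

\begin{lemma}\label{lem1}
For a map $\rho$ of level $k$, the function $\phi=\phi_f$ satisfies the relations
\begin{gather}
\phi(x+t\alpha)=|1+w(x)|^{\imi t}\phi(x),\qquad \phi(x+\beta)=\frac{1+w(x)}{|1+w(x)|}\phi(x),\label{laws}\\
\phi(x-\imi\Lambda)=(1+cX(x))\phi(x).\label{diff}
\end{gather}
\end{lemma}
\begin{proof}
Put $\delta=w\,d/dw$, so that $\delta f=-\log(1+w)$. For a scalar $z$ we have
\[
\ell(f(We^{zs}))=\ell(f(W))-z\log(1+w).
\]
Together with the values of $\rho(\alpha)$ and $\rho(\beta)$, this gives \eqref{laws}.

The function $2\pi\imi\log\phi$ is $\ell(f(W))$, plus its complex conjugate if $\K=\C$. Each of the shifts by $\beta$, $-\imi\alpha$, $-\imi\nu$ multiplies $W$ and $\bar W$ by unipotent elements. By \eqref{rho}, the total shift multiplies $W\otimes1$ by $e^{-2\pi\imi C}$ and does not change $\bar W\otimes1$. By \eqref{C3} and $h^2=0$,
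\begin{multline*}
f((W\otimes1)e^{-2\pi\imi C})-f(W)\otimes1=-2\pi\imi\,\big((\delta f(W)-\pi\imi h\,\delta^2f(W))\otimes1\big)C\\
=2\pi\imi\,\big(\log(1+e^{-\pi\imi h}W)\otimes1\big)C.
\end{multline*}
We apply $\ell\otimes\mathrm{id}$ and use $e^{-\pi\imi h}W=cX$ to obtain \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $\phi=\phi_A$ and $V=V_A$. Regularity follows from the power series of $\Li$. If $\phi$ is a product over $V_1\oplus V_2$, then $\partial_{v_1}\partial_{v_2}\log\phi=0$ for $v_j\in V_j$. The first term of the series gives $\ell(v_1v_2e^{2\pi x})=0$ for all $x\in V$, so $v_1v_2=0$. One of the two spaces contains an invertible element, so the other is zero. It remains to prove \eqref{pent}.

\emph{Domains.} Let $\Gamma=\R_{>0}$ if $\K=\R$, and $\Gamma=\C^\times$ if $\K=\C$. By \eqref{ab}, the normal operators $w(\p)$ and $w(\q)$ commute strongly, and $w(\p+\q)=w(\p)w(\q)$. By the \emph{support} of a vector we mean its support in their joint spectrum $\Gamma^2$, with coordinates $(\sigma,\tau)$. Weyl operators act transitively on $\Gamma^2$ by translations, so the spectral measure is equivalent to the Haar measure.

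For an open set $U\subset\Gamma^2$, let $\mathcal D(U)$ be the space of Schwartz functions whose support is compact and contained in $U$. For $\chi\in C_c^\infty(\Gamma^2)$, the operator $\chi(w(\p),w(\q))$ is a superposition of Weyl operators with a rapidly decreasing weight, so it preserves the Schwartz space. Hence $\mathcal D(U)$ admits partitions of unity, and it is dense if $U$ has full measure. The components of $\p$ and $\q$ preserve $\mathcal D(U)$. The operators
\[
X_{mn}=X(m\p+n\q),\qquad m,n\in\Z,
\]
preserve $\A\otimes\mathcal D(U)$, because each is a monomial in $w(\p)$, $w(\q)$ times a polynomial in those components. On this space
\[
(X(\p)\xi)(x)=\xi(x-\imi\Lambda),\qquad X(\p+\q)=cX(\q)X(\p),
\]
where the second formula follows from the first by conjugation with $e^{\pi\imi(\q,\q)}$.

\emph{Exchange relations.} Relations \eqref{laws} say that
\[
\phi(\q)^{-1}w(\p)\phi(\q)=w(\p)(1+w(\q)).
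\]
All derivatives of $\phi$ are polynomially bounded when $w$ stays in a compact subset of $\Gamma\setminus\{-1\}$. Thus $\phi(\q)^{\pm1}$ preserves $\mathcal D(\{\tau\ne-1\})$ and moves supports by $(\sigma,\tau)\mapsto(\sigma(1+\tau)^{\pm1},\tau)$. On this space, \eqref{diff} gives
\begin{equation}\label{R1}
X(\uu)\phi(\vv)=\phi(\vv)(1+cX(\vv))X(\uu)=\phi(\vv)(X(\uu)+X(\uu+\vv))
\end{equation}
for $(\uu,\vv)=(\p,\q)$. By the metaplectic representation, the same statements hold for each pair $(\uu,\vv)$ in the $SL_2(\Z)$-orbit of $(\p,\q)$, on vectors supported where $w(\vv)\ne-1$. Applying \eqref{R1} to the pair $(-\vv,\uu)$ and multiplying by $X(\vv)$ on both sides, we also get
\begin{equation}\label{R2}
\phi(\uu)X(\vv)=(X(\vv)+X(\uu+\vv))\phi(\uu)
\end{equation}
on vectors supported where $w(\uu)\ne-1$.

\emph{The pentagon.} Put
\[
\mathsf T=\phi(\q)\phi(\p+\q)\phi(\p),\qquad \mathsf D=\phi(\p)^{-1}\mathsf T\phi(\q)^{-1},
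\]
and let $U\subset\Gamma^2$ be the set $(1+\sigma)(1+\tau)(1+\sigma+\tau)\ne0$. The five factors of $\mathsf D$, from right to left, move a point $(\sigma,\tau)\in U$ successively to
\begin{multline*}
\Big(\frac\sigma{1+\tau},\tau\Big),\quad
\Big(\frac\sigma{1+\tau},\frac{\tau(1+\tau)}{1+\sigma+\tau}\Big),\quad
\Big(\frac{\sigma(1+\sigma)}{1+\sigma+\tau},\frac\tau{1+\sigma}\Big),\\
\Big(\sigma,\frac\tau{1+\sigma}\Big),\quad(\sigma,\tau),
\end{multline*}
and none of them meets its singular set. So $\mathsf D^{\pm1}$ preserves $\mathcal D(U)$ and commutes with all functions of $w(\p)$ and $w(\q)$. By \eqref{R1} and \eqref{R2},
\begin{align*}
X_{10}\mathsf T&=\phi(\q)\phi(\p+\q)(X_{10}+X_{11}+X_{21})\phi(\p)=\mathsf T(X_{10}+X_{11}),\\
\mathsf TX_{01}&=\phi(\q)(X_{01}+X_{11}+X_{12})\phi(\p+\q)\phi(\p)=(X_{01}+X_{11})\mathsf T.
\end{align*}
Hence $\mathsf D$ commutes with $X(\p)$ and $X(\q)$ on $\A\otimes\mathcal D(U)$. It then commutes with the unipotent operator $X(\p)e_\lambda(\p)^{-1}$ and with its logarithm $2\pi(\nu,\p)$. Being unitary, it commutes with the adjoints of the components of the latter. It also commutes with $(\alpha,\p)$. Since $V_\rho=V$, it commutes on $\mathcal D(U)$ with all components of $\p$, and in the same way with those of $\q$.

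Let $\mathsf U$ be the Weyl operator that shifts $(\p,\q)$ by $(y,z)$, and let $\xi\in\mathcal D(U)$. By differentiation, $\mathsf U^{-1}\mathsf D\mathsf U\xi$ is constant along any polygonal path in $V^2$ on which the support of $\mathsf U\xi$ stays in $U$. The set $U$ is connected and contains the region $|\sigma|,|\tau|<\frac12$. If the support of $\xi$ is small enough, we can move it inside $U$ into this region and then continue in the direction $(a,a)$, where $\Re\varepsilon(a)<0$. In this direction all five factors of $\mathsf U^{-1}\mathsf D\mathsf U$ tend strongly to $1$. Thus $\mathsf D\xi=\xi$. By partition of unity and density, $\mathsf D=1$.
\end{proof}

\begin{remark}
Equation \eqref{diff} also makes sense for $d=1$, where $V_A$ is a line. For $A=\R$ with $\ell(1)>0$ it is the first equation in \eqref{fad} with $b^2=1/\ell(1)$. For $A=\C$ with $k=1$ it is the same equation with $b^2=1/\ell(1)-1$, and \eqref{level} says exactly that $|b|=1$.
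\end{remark}

\begin{example}\label{ex1}
Let $A=\R[t]/(t^2)$ and $\ell(x+yt)=y$. Then $\phi_A=(1+e^{2\pi x})^{\imi y}$. Its partial Fourier transform, in the domain of convergence, is the Euler beta function:
\[
\int_\R(1+e^{2\pi x})^{\imi y}e^{2\pi\imi ux}dx=\frac{\Gamma(\imi u)\Gamma(-\imi u-\imi y)}{2\pi\,\Gamma(-\imi y)}.
\]
\end{example}

\begin{example}
Let $F$ be any cubic form on $L=\R^m$. Put $A=\R\oplus L\oplus L^*\oplus\R s$, graded by $0,1,2,3$. Let $\ell$ be the coefficient of $s$, and define the product by $\ell(uu^*)=\langle u,u^*\rangle$ and $\ell(u^3)=F(u)$. With $\mu(x)=\log(1+e^{2\pi x})$ we get
\[
\phi_A(x+u+u^*+ys)=\exp\imi\Big(\mu(x)y+\mu'(x)\langle u,u^*\rangle+\frac{\mu''(x)}6F(u)\Big).
\]
Thus the number of parameters of quantum dilogarithms over $\R^n$, modulo isometries, grows at least cubically with $n$. A product of Faddeev's functions has $n$ parameters.
\end{example}

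\begin{example}
Let $A=\C[t]/(t^2)$ and $\ell(z+ut)=(\frac12+\imi\gamma)z+u$ with $\gamma\in\R$. The space $V_A\cong\R^3$ has coordinates $z\in\C$ and $y=\Re u$. With $Z=e^{2\pi z}$ and $\arg Z=2\pi\Im z$ we get
\[
\phi_A=|1-Z|^{2\imi y}\exp\Big(\frac{\Re\Li(Z)-\arg Z\,\arg(1-Z)}{2\pi\imi}+\frac{\imi\gamma}\pi D(Z)\Big),
\]
where $D(Z)=\Im\Li(Z)+\arg(1-Z)\log|Z|$ is the volume of the ideal hyperbolic tetrahedron of shape $Z$. So the volume enters an exact solution with an arbitrary real coefficient. The coefficient of the Chern--Simons part of the dilogarithm (compare \cite{N}) is fixed by \eqref{level}.
\end{example}

\section{Some symmetries of the functions of the Frobenius type}
The tetrahedral symmetries in \cite{AK1} come from two properties of $\Phi_b$: the inversion relation, and the fact that the Fourier transform of $\Phi_b$ is an exponential divided by a shift of $\Phi_b$. The first holds for all functions of the Frobenius type. Indeed, the inversion formula for $\Li$ gives
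\[
\phi_A(x)\phi_A(-x)=\zeta\,e^{\pi\imi(x,x)},\qquad
\zeta=\begin{cases}e^{\pi\imi\ell(1)/12}&\text{if }\K=\R,\\ e^{-\pi\imi k/6}&\text{if }\K=\C.\end{cases}
\]
The second property separates the two families. Let $\tilde\phi(x)=\int_Ve^{-2\pi\imi(x,y)}\phi(y)dy$, understood as a tempered distribution. If $\K=\R$, then \eqref{laws} shows that $\tilde\phi_A$ is supported in the half-space $(\alpha,x)\ge0$. This is consistent with the absence of tetrahedral symmetries for the Euler beta solution, noted in \cite{K2}. For $\K=\C$ we use the following observation.

\begin{lemma}\label{lem2}
Let a distribution $\psi$ and a smooth nowhere vanishing function $\psi_0$ on an open subset of $V$ satisfy the same equation $e^{\pm\imi\partial_\nu}\psi=R\psi$, with $R$ smooth and $\A$-valued. Then $\partial_\nu(\psi/\psi_0)=0$.
\end{lemma}
\begin{proof}
The function $R=\psi_0^{-1}e^{\pm\imi\partial_\nu}\psi_0$ is invertible, and $e^{\pm\imi\partial_\nu}$ respects products. So this unipotent operator fixes $\psi/\psi_0$, and its logarithm annihilates it.
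\end{proof}

\begin{proposition}
If $\K=\C$, then, outside the set $w=-1$, the distribution $\tilde\phi_A$ is a non-zero constant multiple of
\[
H(x)=\frac{e^{2\pi d(\alpha,x)}}{\phi_A(x-\imi d\alpha)}=\Big|\frac{w(x)}{1+w(x)}\Big|^d\frac1{\phi_A(x)}.
\]
\end{proposition}
\begin{proof}
Write $\phi=\phi_A$, and recall that $w=-e_\lambda$. For $\chi\in C_c^\infty(\C\setminus\{0,1\})$, relations \eqref{laws} and Mellin inversion give
\begin{equation}\label{micro}
\chi(e_\lambda(\p))\phi=\chi(1+w)\phi.
\end{equation}
Take $\chi=1$ on an open set $O$, and denote the function \eqref{micro} by $u$. Then $\tilde u=\tilde\phi$ on $O'=e_\lambda^{-1}(O)$, and $e_\lambda(\q)u=(1+w(\p))u$. By \eqref{diff}, the difference $X(\p)u-(1+cX(\q))u$ is a sum of polynomial multiples of functions $\chi_j(1+w)\phi$ with $\chi_j=0$ on $O$. By \eqref{micro}, its Fourier transform vanishes on $O'$. Since
\[
X(\q)u=e^{2\pi(\nu,\q)}(1+w(\p))u,\qquad e^{-2\pi\imi t(\alpha,\q)}u=|1+w(\p)|^{-\imi t}u,
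\]
we obtain, wherever $w\neq-1$,
\[
c\,e^{\imi\partial_\nu}((1+w)\tilde\phi)=(X-1)\tilde\phi,\qquad\tilde\phi(x+t\alpha)=|1+w(x)|^{-\imi t}\tilde\phi(x).
\]
The function $H$ satisfies the second equation by \eqref{laws}, which also gives $H(x+\imi\lambda)=(1+w(x))H(x)$. To check the first, apply \eqref{diff} at $x-\imi d\alpha+\imi\Lambda$ and use $d\rho(\alpha)=h/2$, $c=-e^{-\pi\imi h}$:
\[
H(x+\imi\Lambda)=e^{\pi\imi h}(1-X(x))H(x)=c^{-1}(X(x)-1)H(x).
\]
By Lemma~\ref{lem2}, the quotient $\tilde\phi/H$ is annihilated by $\partial_\alpha$ and $\partial_\nu$. The same argument for the conjugate algebra shows that it is annihilated by $\partial_{\bar\nu}$. As $V_\rho=V_A$ and the set $w\ne-1$ is connected, the quotient is constant. It is not zero because $u\ne0$.
\end{proof}

\section{Regular quantum dilogarithms}
Besides $\Phi_b$, one more function of one variable appears in the classification:
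\begin{equation}\label{Theta}
\Theta(z)=\Phi_b(z)\,\frac{1+e^{2\pi z/b-5\pi\imi/6}}{1+e^{2\pi z/b+5\pi\imi/6}},\qquad b^2=\frac65.
\end{equation}

\begin{theorem}\label{thm2}
Let $\phi$ be a regular quantum dilogarithm over $V$. Then there is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$ such that, almost everywhere,
\[
\phi(x_0+x_1+\dots+x_m)=\phi_0(x_0)\phi_1(x_1)\cdots\phi_m(x_m),
\]
where each $\phi_j$ is a quantum dilogarithm over $V_j$, the factor $\phi_0$ is flat, and each other factor is, up to isometry, one of the following:
\begin{enumerate}
\item a function of the Frobenius type;
\item a function $\Phi_b$, with $b>0$ or $|b|=1$, or the function $\Theta$, on a positive definite line;
\item the complex conjugate of a function in \textup{(2)}, on a negative definite line.
\end{enumerate}
\end{theorem}

We will show that a leading term of the expansion of $\phi$ forces a difference equation, and that this equation splits off a factor.

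Let $\phi$ be regular along $a$ and not flat along $a$. Call $-2\pi\Re(\lambda,a)$ the \emph{height} of an exponent $\lambda$. Each term $P_\lambda e_\lambda$ of an exponential polynomial is a linear combination of translates of that polynomial. Hence an exponential polynomial which is $O(e^{-Kt})$ on every ray $x+ta$ has no terms of height less than $K$. In particular, the terms of height less than $K$ in \eqref{reg} are determined by $\phi$. Let $\kappa>0$ be the lowest height that occurs, and $G=\sum g_\lambda$ the sum of the non-zero terms $g_\lambda=P_\lambda e_\lambda$ of this height. We call these terms and their exponents \emph{leading}. For some $\kappa'\in(\kappa,2\kappa)$ we have
\begin{equation}\label{lead}
|\phi(x+ta)-1-G(x+ta)|\le Me^{M|x|-\kappa't}.
\end{equation}
From $|\phi|=1$ we get $\bar G=-G$. So $\bar\lambda$ is leading together with $\lambda$, and $g_{\bar\lambda}=-\bar g_\lambda$.

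Let $\mathcal G$ be the span of the functions $Ee^{-Q}$, where $E$ is an exponential polynomial and $Q$ a positive definite quadratic form. Exponential polynomials in $\p$, $\q$ or $\p+\q$ preserve $\mathcal G$, and $\mathcal G$ lies in the domain of $e^{M|\uu|}$ for each of these three operators $\uu$.

\begin{lemma}\label{lem3}
Let $\lambda,\lambda'$ be leading exponents, and $g$ a linear combination of translates of $g_\lambda$. Then, for $\xi,\eta\in\mathcal G$ and $y,z\in V$,
\begin{gather}
\langle\bar g(\p)\eta|\phi(\q)\xi\rangle=\langle\eta|\phi(\q)(g(\p)+g(\p+\q))\xi\rangle,\label{prim}\\
[g_{\lambda'}(\p+y),g_\lambda(\q+z)]\xi=\delta_{\lambda,\lambda'}\,g_\lambda(\p+\q+y+z)\xi.\label{comm}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{lead}, for each of the three operators $\uu$,
\begin{equation}\label{vec}
\phi(\uu+y+ta)\xi=\xi+G(\uu+y+ta)\xi+O(e^{-\kappa't})
\end{equation}
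in $L^2(V)$, and similarly for $\bar\phi$. The middle term stays in a fixed finite dimensional subspace of $\mathcal G$ and is $O(t^Ne^{-\kappa t})$ for some $N$.

Take the matrix element of \eqref{shift} with shifts $(y+ta,0)$. Apply \eqref{vec} to $\eta$ on the left hand side, and twice to $\xi$ on the right hand side. We find that
\[
\langle\bar G(\p+y)\eta|\phi(\q)\xi\rangle-\langle\eta|\phi(\q)(G(\p+y)+G(\p+\q+y))\xi\rangle
\]
is $O(e^{-\kappa't})$ on every ray $y+ta$. This is an exponential polynomial in $y$ with exponents of height $\kappa$, so it vanishes. Its $\lambda$-component gives \eqref{prim}.

Next, rewrite \eqref{shift} as
\[
[\phi(\p+y)-1,\phi(\q+z)-1]=\phi(\q+z)\,\mathsf F\,\phi(\p+y),\quad \mathsf F=\phi(\p+\q+y+z)-1,
\]
and replace $(y,z)$ by $(y+ta,z+ta)$. By \eqref{vec}, the matrix element of the left hand side is that of the commutator of the functions $G$, up to $O(t^Ne^{-(\kappa+\kappa')t})$. On the right hand side, apply \eqref{vec} to the two outer factors. The operator $\mathsf F$ has norm at most $2$, and both $\mathsf F$ and $\mathsf F^*$ are $O(t^Ne^{-2\kappa t})$ on each vector of $\mathcal G$. The term with two remainders is therefore $O(e^{-2\kappa't})$, and all other terms except $\langle\eta|\mathsf F\xi\rangle$ are $O(t^{3N}e^{-3\kappa t})$. In $\langle\eta|\mathsf F\xi\rangle$ we can replace $\phi-1$ by $G$ with an error $O(e^{-2\kappa't})$. Thus
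\[
\langle\eta|[G(\p+y),G(\q+z)]\xi-G(\p+\q+y+z)\xi\rangle
\]
decays in the direction $(a,a)$ at a rate greater than $2\kappa$. As an exponential polynomial in $(y,z)$ it has exponents of height $2\kappa$, so it vanishes. Its $(\lambda',\lambda)$-component is \eqref{comm}.
\end{proof}

From now on we fix a leading exponent $\lambda=\alpha+\imi\beta$. Note that $\alpha\ne0$. We put
\[
k=(\lambda,\bar\lambda),\quad w=e^{-\pi\imi k}e_\lambda,\quad w'=e^{-\pi\imi k}e_{\bar\lambda},\quad \phi_x(z)=\phi(x+z\alpha).
\]
The function $e_\lambda$ lies in the span of the translates of $g_\lambda$. For $g=e_\lambda$, relation \eqref{prim} with $F(x)=\bar\eta(x)\xi(x-\imi\lambda)$ reads
\begin{equation}\label{weak}
\int_VF(x+\imi\lambda)\phi(x)dx=\int_VF(x)(1+e^{-\pi\imi(\lambda,\lambda)}e_\lambda(x))\phi(x)dx,\quad\forall F\in\mathcal G.
\end{equation}

\begin{lemma}\label{lem4}
For almost all $x$, the function $\phi_x$ extends to a meromorphic function on $\C$, which is holomorphic and of at most exponential growth in the strip $S=\{-1<\Im z<0\}$. It satisfies $\phi_x(z)\overline{\phi_x(\bar z)}=1$ and
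\begin{equation}\label{two}
\phi_x(z-\imi)=(1+w(x+z\alpha))\phi_{x-\beta}(z)=(1+w'(x+z\alpha))\phi_{x+\beta}(z).
\end{equation}
If $\beta\ne0$, then $k\in\Z$.
\end{lemma}
\begin{proof}
After a real shift of $F$, relation \eqref{weak} becomes
\[
\int_VF(x+\imi\alpha)\phi(x)dx=\int_VF(x)(1+w(x))\phi(x-\beta)dx.
\]
Take for $F$ products of Gaussians along $\alpha$ and across it. It follows that on almost every line $x+\R\alpha$, the restrictions $f_0$ of $\phi$ and $f_1$ of $(1+w)\phi(\cdot-\beta)$ satisfy $\int F(t+\imi)f_0(t)dt=\int F(t)f_1(t)dt$ for all Gaussians $F$ of one variable. Let $\gamma_n$ be a Gaussian approximate identity. Then $f_0*\gamma_n$ is entire and $(f_0*\gamma_n)(t-\imi)=(f_1*\gamma_n)(t)$. By the maximum principle, the functions $(f_0*\gamma_n)(z)/\cosh^M z$ are uniformly bounded in $S$ for large $M$. A limit point gives a holomorphic function in $S$ of exponential growth, with boundary values $f_0$ and $f_1$.

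This proves the first equality in \eqref{two} for real $z$, and $\bar\lambda$ gives the second. For almost all $x$ this applies to all the lines through $x+\Z\beta$, and the coefficients in \eqref{two} do not vanish identically on them. So \eqref{two} continues $\phi_x$ meromorphically from strip to strip. The reflection formula follows from $|\phi|=1$. Finally, \eqref{two} gives $|1+w|=|1+w'|$ on $V$, that is, $\sin(\pi k)\Im e_\lambda=0$.
\end{proof}

\begin{lemma}\label{lem5}
If $(\lambda,\alpha)\ne0$, then $V_1=\R\alpha$ is non-degenerate, and $\phi$ is the product of a function on $V_1$ listed in \textup{(2)} or \textup{(3)} and a function on $V_1^\perp$.
\end{lemma}
\begin{proof}
\emph{Collinearity.} Suppose that $\alpha$ and $\beta$ are independent. Fix $x_1,x_2\in V$. If the functions $1+w(x+x_1+z\alpha)$ and $1+w'(x+x_2+z\alpha)$ have a common zero $z$, then the non-zero linear form $(\bar\lambda,\alpha)(\lambda,x)-(\lambda,\alpha)(\bar\lambda,x)$ takes a value in a fixed countable set. So there is no common zero for almost all $x$. By \eqref{two}, a pole of $\phi_x$ with $0<\Im z<1$ is such a common zero, with $x_1=-x_2=\beta$. By reflection, $\phi_x$ has no zeros in $S$ for almost all $x$. Then \eqref{two} shows that $1+w(x+z\alpha)$ and $1+w'(x+z\alpha)$ have the same zeros in $S$, hence none. But $x\mapsto(\lambda,x)$ maps $V$ onto $\C$, so the first function has a zero in $S$ for an open set of $x$. This is a contradiction.

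Thus $\lambda=bv$ with $v\in V$, $(v,v)=\pm1$ and $\Re b>0$. After conjugating $\phi$ and changing the sign of the form if necessary, we assume that $(v,v)=1$. For almost all $y\perp v$, the function $f(z)=\phi(y+zv)$ is meromorphic and satisfies
\begin{equation}\label{one}
f(z-\imi b/2)=(1+e^{2\pi bz})f(z+\imi b/2),
\end{equation}
as well as the same equation with $\bar b$. It has no poles in the closed strip $-\Re b\le\Im z\le0$, and no zeros in the reflected strip.

\emph{Non-real $b$.} Here $k=|b|^2$ is a positive integer. Put $z_0=\imi/(2b)=\imi\bar b/(2k)$. By \eqref{one}, the orders of $f$ at $z_0-\imi b/2$ and $z_0+\imi b/2$ differ by one. The zeros of $1+e^{2\pi\bar bz}$ lie on the line $\imi\R b$. If $k\ge2$, this line avoids the points $z_0\pm\imi b/2+\imi(\Z+\frac12)\bar b$. The order of $f$ is then constant on each of the two progressions $z_0\pm\imi b/2+\imi\Z\bar b$. Each progression meets both strips, so both orders are zero, a contradiction. Hence $|b|=1$. The quotient $f/\Phi_b$ has periods $\imi b$ and $\imi\bar b$, and it has no poles in $-\Re b<\Im z\le0$. It is therefore constant.

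\emph{Real $b$.} The quotient $f/\Phi_b$ has period $\imi b$. In the strip it has finitely many poles and at most exponential growth at infinity. So it is a rational function of $Y=e^{2\pi z/b}$. It is unimodular for $Y>0$, so its zeros are conjugate to its poles. The poles are simple and lie among the zeros of $\Phi_b$ in the open strip. With $\theta=\pi/b^2$ we get
\[
f(z)=\gamma(y)\Phi_b(z)r_J(z),\qquad r_J=\prod_{j\in J}\frac{1+e^{-\imi(2j+1)\theta}Y}{1+e^{\imi(2j+1)\theta}Y},
\]
where $|\gamma|=1$, and $J=J(y)$ is a set of integers $j\ge0$ with $2j+1<b^2$. If $b\le1$, then $J$ is empty and we are done.

Let $b>1$, and let $a'$ be the component of $a$ orthogonal to $v$. By residues,
\[
\log\Phi_b(z)=\sum_{1\le m<b^2}\frac{(-1)^mY^m}{2\imi m\sin m\theta}+O(|z|e^{2\pi bz}),\qquad z\to-\infty.
\]
The terms of this sum have height less than $\kappa$. On the other hand, $\phi(x+v+ta)/\phi(x+ta)=1+O(t^Ne^{-\kappa t})$ for bounded $x$. There are finitely many possible sets $J$. So, for $y$ in a bounded set and large $t$, the set $J=J(y+ta')$ is such that $\log r_J$ cancels all these terms. This means that
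\[
4\sin m\theta\sum_{j\in J}\sin(2j+1)m\theta=1,\qquad1\le m<b^2.
\]
Equivalently, the numbers $e^{\pm2\imi m\theta}$ are roots of
\[
T(\zeta)=\sum_{j\in J}(\zeta^j+\zeta^{-j}-\zeta^{j+1}-\zeta^{-j-1})-1.
\]
If $b^2$ were an integer, the sum of $T$ over all $b^2$-th roots of unity would be $T(1)=-1$, while it is divisible by $b^2$. So $b^2\notin\Z$, and we have $2\lfloor b^2\rfloor$ distinct roots. Then $2\lfloor b^2\rfloor\le2\max J+2<b^2+1$. This forces $b^2<2$ and $J=\{0\}$, and then $\cos2\theta=\frac12$. Thus $b^2=6/5$ and $\Phi_br_J=\Theta$.

Since $\phi(x+ta)\to1$, it follows that $\phi(y+zv+ta')\to\Theta(z)$ locally uniformly. Put $\p_1=(v,\p)$ and $\q_1=(v,\q)$. The strong limits of \eqref{shift} with shifts $(ta',0)$ and $(ta',ta')$ give
\[
\Theta(\p_1)\mathsf V=\mathsf V\,\Theta(\p_1+\q_1)\Theta(\p_1)
\]
for $\mathsf V=\phi(\q)$ and for $\mathsf V=\Theta(\q_1)$. So $\phi(\q)\Theta(\q_1)^{-1}$ commutes with $\Theta(\p_1)$. Conjugating by $e^{2\pi\imi t\q_1}$, we see that it commutes with $\Theta(\p_1+t)$ for all $t$. The translates of $\Theta$ separate the points of $\R$, so this operator commutes with all functions of $\p_1$. Hence $\phi(y+zv)/\Theta(z)$ does not depend on $z$.
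\end{proof}

\begin{lemma}\label{lem6}
If $(\lambda,\alpha)=0$, then $\phi$ is the product of a function of the Frobenius type on a non-degenerate subspace $V_1\ni\alpha$ and a function on $V_1^\perp$.
\end{lemma}
\begin{proof}
\emph{Translations.} Now $(\alpha,\alpha)=(\alpha,\beta)=0$, so $k=(\beta,\beta)=-(\lambda,\lambda)$. This is an integer by Lemma~\ref{lem4}, and $w=(-1)^ke_\lambda$ is invariant under the shifts by $\R\alpha$ and $\beta$. For almost all $x$, the function $\phi_x(z)|1+w(x)|^{-\imi z}$ is unimodular on both sides of $S$. By \eqref{two} and reflection, it and its inverse are holomorphic in $S$ and of exponential growth. By the Phragm\'en--Lindel\"of principle it is constant. Together with \eqref{two}, this shows that $\phi$ satisfies \eqref{laws}.

\emph{The algebra.} Let $\K=\R$ if $\beta=0$, in which case $\imi g_\lambda$ is real, and let $\K=\C$ otherwise. The translates of $\imi g_\lambda$ span a finite dimensional $\K$-vector space. Let $A$ be the unital algebra generated by the operators $\rho(x)=\partial_x/2\pi$, $x\in V$, in this space. It is commutative and local, with $\varepsilon(\rho(x))=(\lambda,x)$, and it is spanned by the translations $X(x)=e^{2\pi\rho(x)}$. Define $\ell(u)=-2\pi(-1)^k(u\cdot\imi g_\lambda)(0)$, so that
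\[
g_\lambda(x)=-\frac{(-1)^k}{2\pi\imi}\,\ell(X(x)).
\]
If $\ell(uA)=0$, then $u$ annihilates $\imi g_\lambda$ and its translates, so $u=0$. Thus $\ell(xy)$ is non-degenerate, and $C$ is defined.

Put $N=(\rho\otimes\rho)\Omega$. The commutator of $2\pi\rho(\p)\otimes1$ and $1\otimes2\pi\rho(\q)$ is $-2\pi\imi N$. Comparing the Weyl symbols in \eqref{comm} for $\lambda'=\lambda$, we obtain
\[
(\ell\otimes\ell)\big(\sin(\pi N)\,X(y)\otimes X(z)\big)=(-1)^k\pi\,\ell(X(y)X(z)),\quad\forall(y,z)\in V^2.
\]
This says that $\sin\pi(N+k)=\pi C$. The element $N+k$ is nilpotent, since its residue is $(\lambda,\lambda)+k=0$. So $C$ is nilpotent, which implies $\dim A\ge2$. By \eqref{C3},
\[
N+k=\pi^{-1}\arcsin(\pi C)=C.
\]
If $\K=\C$, then \eqref{comm} for $\lambda'=\bar\lambda$ gives in the same way $\sin\pi N'=0$, where $N'=(\bar\rho\otimes\rho)\Omega$ has residue $k$. So $N'=k$. We have shown that $\rho$ is of level $k$, and we can use the notation of Section~\ref{sec2}.

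\emph{Local form.} Relation \eqref{prim}, for all $g$, is the $\A$-valued version of \eqref{weak}:
\[
\int_VF(x+\imi\Lambda)\phi(x)dx=\int_VF(x)(1+cX(x))\phi(x)dx,\quad\forall F\in\mathcal G.
\]
We transform the left hand side by applying \eqref{weak} to $e^{\imi\partial_\nu}F$. A finite sum of derivatives of exponentially bounded functions is determined by its values on $\mathcal G$. Hence, as distributions,
\[
e^{-\imi\partial_\nu}((1+w)\phi)=(1+cX)\phi.
\]
By Lemma~\ref{lem1}, each $\phi_f$ satisfies the same equation on its domain. By Lemma~\ref{lem2}, $\partial_\nu(\phi/\phi_f)=0$. The exponent $\bar\lambda$ gives the same for $\partial_{\bar\nu}$, and \eqref{laws} gives it for $\partial_\alpha$. Therefore $\phi/\phi_f$ is locally constant along $V_1=V_\rho$.

If $\K=\R$, then \eqref{adj} shows that $\rho^\dagger$ is an isometry of $A$ onto $V_1$ and that $\rho$ is the orthogonal projection. Since $\phi_f=\phi_A\circ\rho$, the lemma is proved in this case.

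\emph{The level condition.} Let $\K=\C$, and let $\imi^\perp=\ell^{-1}(\R)$ be the $B$-orthogonal complement of $\imi$. Then $V_1=\rho^\dagger(\imi^\perp)$, and by \eqref{adj} $\rho$ maps $V_1$ isometrically onto $\imi^\perp$. Since $B(\imi,\imi s)\ne0$, the map $\varepsilon$ sends $\imi^\perp$ onto $\C$. So in each coset $x+V_1$ there is a small loop on which $\varepsilon\circ\rho$ goes once around any given point $x_*\in\imi(\Z+\frac{k+1}2)$. These are the points where $w=-1$. Continuation along the loop changes $\Li(-W)$ by $\pm4\pi^2\imi(\rho(x)-x_*)$, so it multiplies $\phi_f$ by
\[
\exp\big(\mp2\pi\imi\,B(\imi,\rho(x)-x_*)\big).
\]
This factor is constant on the coset. The function $\phi$ is single valued, and on almost every coset it is locally a constant multiple of $\phi_f$. Hence $B(\imi,\rho(x)-x_*)\in\Z$ for almost all $x$ and all $x_*$. It follows that $\rho(V)=\imi^\perp$ and $B(\imi,\imi)\in\Z$. Pairing \eqref{adj} with $\imi$ now gives $1+kB(\imi,\imi)=0$. Thus $k=\pm1$ and $2\Re\ell(1)=-B(\imi,\imi)=k$, which is \eqref{level}.

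So $V_1\cong V_A$, the map $\rho$ is the orthogonal projection, and all the $\phi_f$ are restrictions of $\phi_A\circ\rho$. The set $w\ne-1$ is connected in each coset of $V_1$. Hence $\phi/(\phi_A\circ\rho)$ is a function on $V_1^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We use induction on $\dim V$. Let $\phi$ be regular along $a$. If it is flat along $a$, there is nothing to prove. Otherwise Lemmas~\ref{lem5} and~\ref{lem6} give an orthogonal decomposition $V=V_1\oplus V'$ and a factorization $\phi=\phi_1\phi'$ with $\phi_1$ in the list. Write $a=a_1+a'$. Since $(\alpha,a_1)=(\alpha,a)<0$, the function $\phi_1$ is regular along $a_1$. Then $\phi'=\phi\bar\phi_1$ is regular along $a$. By uniqueness, the terms of its expansion are invariant under $V_1$. So $\phi'$, as a function on $V'$, is regular along $a'$.

The quotient of the two sides of \eqref{pent} is a tensor product $\mathsf D_1\otimes\mathsf D'$ of the corresponding unitary operators for $\phi_1$ and $\phi'$. It equals $1$, so $\mathsf D_1$ is a scalar. Shifting by $(ta_1,ta_1)$ as in \eqref{shift} and letting $t\to\infty$, we get $\mathsf D_1=1$, and then $\mathsf D'=1$. Thus $\phi_1$ and $\phi'$ are quantum dilogarithms, and the induction hypothesis applies to $\phi'$.
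\end{proof}

\begin{corollary}
Let $\phi$ be a regular quantum dilogarithm whose expansion involves all variables, that is, no line in $V$ leaves all its terms invariant by translation. Then $V_0=0$. If, in addition, $\phi$ is continuous and $\tilde\phi$ is not supported in a half-space, then $\phi$ is a product of functions of one variable.
\end{corollary}
\begin{proof}
In the decomposition constructed above, all terms of the expansion are invariant under $V_0$. A factor \eqref{phiC} is discontinuous by the second relation in \eqref{laws}, and the Fourier transform of a factor \eqref{phiR} is supported in a half-space.
\end{proof}

\begin{example}
Non-constant flat solutions exist. Compose Example~\ref{ex1} with the isometry $(x,y)\mapsto(tx,y/t)$ and let $t\to\infty$. Relation \eqref{pent} survives strong limits, so $\exp(2\pi\imi y\max(x,0))$ is a quantum dilogarithm over the hyperbolic plane. It equals $1$ for $x<0$.
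\end{example}

\begin{example}
Theorem~\ref{thm2} is more restrictive than the pentagon relation for formal series. Let $V=\C$ with the form $2\Re(zz')$, and $b^2\notin\R$. The function $\Phi_b(z)/\overline{\Phi_b(z)}$ is unimodular and regular, and its expansion satisfies \eqref{pent} formally. Functions of this form appear in \cite{KS} for positive cosmological constant. For its leading exponents, $\alpha$ and $\beta$ are independent and $(\lambda,\alpha)\ne0$. By the first step in the proof of Lemma~\ref{lem5}, it does not satisfy \eqref{pent} as an identity of operators in $L^2(\C)$.
\end{example}

\end{document}
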